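\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\PV}{${\rm P}_{\rm V}$}
\newcommand{\PIII}{${\rm P}_{\rm III}$}

\title{Application of integration by parts to the $\tau$-functions\\
of random matrix theory: \PV\ and the LUE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average of $\prod_{l=1}^N|\lambda_l-t|^\mu$ over the Laguerre unitary
ensemble, with an arbitrary jump in each factor at $\lambda_l=t$, was shown by
Forrester and Witte to be a $\tau$-function of the Painlev\'e V equation. A short
proof is given, in which $N$ is fixed throughout. Two polynomials define four
integrals. Integration by parts evaluates two sums of these integrals, and
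division by a linear factor evaluates two products. The $\sigma$-form of
Painlev\'e V is then the identity $(m-n)^2=(m+n)^2-4mn$. No B\"acklund
transformations, Toda equations, ladder operators or Lax pairs are needed. The
same formulas give the solution of Okamoto's Hamiltonian system and second order
difference equations in the two exponents. The hard edge limit is also justified.
\end{abstract}

\section{Introduction and summary}

In \cite{FW02} Forrester and Witte identified a family of averages over the
Laguerre unitary ensemble (LUE) as $\tau$-functions of the fifth Painlev\'e
equation \PV. The family contains the distributions of the extreme eigenvalues
and the moments of the characteristic polynomial. Their proof rests on Okamoto's
theory \cite{Ok87}: B\"acklund transformations produce a Toda chain, a classical
solution starts it, and row and column operations turn the resulting determinant
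into the average. Our aim is to obtain their theorem by a direct calculation of
about a page.

We begin with the definitions. The symbol $\langle\cdot\rangle_a$ denotes the
average with respect to the LUE eigenvalue density
\[
  \frac1{I_N(a)}\prod_{l=1}^N\lambda_l^ae^{-\lambda_l}
  \prod_{j<k}(\lambda_k-\lambda_j)^2\quad(\lambda_l>0),
  \qquad I_N(a)=\prod_{j=1}^N j!\,\Gamma(a+j).
\]
Let $\omega(x)$ equal $\omega_-$ for $x<1$ and $\omega_+$ for $x>1$, where
$\omega_\pm$ are complex constants, not both zero. For $t>0$ put
\begin{equation}\label{E}
  \tilde E_N(t)=\Big\langle\prod_{l=1}^N\omega(\lambda_l/t)\,|\lambda_l-t|^\mu
  \Big\rangle_a,\qquad
  \sigma(t)=t\frac d{dt}\log\big(t^{-N\mu}\tilde E_N(t)\big).
\end{equation}
The choices $(\omega_-,\omega_+)=(1,0)$, $(0,1)$ and $((1-\xi)e^{i\pi\mu},1)$ give
the averages written in \cite{FW02} as $\tilde E_N((t,\infty);a,\mu)$,
$\tilde E_N((0,t);a,\mu)$ and $\tilde E_N((0,t);a,\mu;\xi)$. The corresponding
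functions $\sigma$ are there called $U_N$, $V_N$ and $W_N$.

Okamoto's Hamiltonian system for \PV\ is $Q'=\partial K/\partial P$,
$P'=-\partial K/\partial Q$. With his parameters fixed by $v_2-v_1=-\mu$,
$v_3-v_1=N+a$, $v_4-v_1=N$ and $\sum v_j=0$, the Hamiltonian is
\begin{equation}\label{K}
  tK=Q(Q-1)^2P^2+\big(\mu(Q-1)^2-(2N+a+\mu)Q(Q-1)-tQ\big)P+N(N+a)(Q-1).
\end{equation}
A $\tau$-function is a function whose logarithmic derivative is the value of $K$
along a solution. The result to be proved is the following.

\begin{theorem}[Forrester and Witte \cite{FW02}]\label{main}
Let $N\ge1$, $\Re a>-1$ and $\Re\mu>-1$.
\begin{enumerate}
\item[\rm(i)] The function $\sigma$ satisfies the Jimbo--Miwa--Okamoto
$\sigma$-form of \PV\ with parameters $(\nu_0,\nu_1,\nu_2,\nu_3)=(0,-\mu,N+a,N)$,
that is,
\begin{equation}\label{sigma}
  (t\sigma'')^2=\big(\sigma-t\sigma'+2(\sigma')^2+(2N+a-\mu)\sigma'\big)^2
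  -4\sigma'(\sigma'-\mu)(\sigma'+N)(\sigma'+N+a).
\end{equation}
\item[\rm(ii)] Unless $a=\omega_-=0$, the function $t^{-N(N+a+\mu)}\tilde E_N(t)$
is a $\tau$-function for \eqref{K}.
\item[\rm(iii)] In the three cases above the boundary conditions are
\begin{align}
  U_N(t)&=N(N+a)-\frac{N(N+a)}{2N+a+\mu}\,t+O(t^2), && t\to0,\label{bU}\\
  V_N(t)&=-Nt+N(a-\mu)-\frac{aN(N+\mu)}t+O(t^{-2}), && t\to\infty,\label{bV}\\
  W_N(t)\big|_{\mu=0}&=-\xi\,
  \frac{\Gamma(N+a+1)}{\Gamma(N)\Gamma(a+1)\Gamma(a+2)}\,t^{a+1}(1+o(1)),
  && t\to0.\label{bW}
\end{align}
\end{enumerate}
\end{theorem}

In the case set aside in (ii), $\tilde E_N$ is a multiple of $e^{-Nt}$ and the
coordinate $Q$ is identically infinite. We check in Section~\ref{s:ham} that this
exception, left implicit in \cite{FW02}, is necessary.

Several other derivations are known. For $\mu=0$, equation \eqref{sigma} is due to
Tracy and Widom \cite{TW94c}, who used Fredholm determinants. Adler and van
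Moerbeke \cite{AvM01} treated $\omega_+=0$ by Virasoro constraints. There are
also derivations by isomonodromic deformation, in the manner of Magnus
\cite{Ma95}, and by Riemann--Hilbert problems; see \cite{FO10,BB19}. The most
elementary proofs we know use the ladder operators of Chen and Ismail \cite{CI97}.
They are those of Basor and Chen \cite{BC09} for $\mu=0$, of Basor, Chen and
Ehrhardt \cite{BCE10} for $\omega_+=0$, and of Min and Chen \cite{MC20} for a
general jump with $a,\mu>0$. Forrester and Ormerod \cite{FO10} compare this method
with the isomonodromic one, and Lyu and Lyu \cite{LL25} extend the ladder
operators to exponents greater than $-1$. These proofs work with the orthogonal
polynomials of all degrees. They derive the ladder operators from the
Christoffel--Darboux formula, prove two compatibility conditions, telescope them
into a third, extract a system of recurrences, and combine that system with
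Toda type equations.

The papers \cite{BC09,BCE10,MC20} are the closest to this one, and we take two
things from them. Our quantities $X_1/h$ and $r_1$ are, up to normalisation, their
$R_n$ and $r_n$, so the relations of Proposition~\ref{key} have counterparts
there. Our final elimination is a symmetric form of theirs. The simplification is
that all the steps just listed can be omitted, because each relation that is
actually needed has a proof of a few lines at the single degree $N$. In
particular, the quadratic relation which they reach by telescoping comes here from
a division by $x-z$. That division is an elementary form of the classical
Casoratian identity for orthogonal polynomials and their functions of the second
kind.

Parts (i) and (ii) are proved in Section~2. Part (iii) is proved in Section~3,
where we also recover the determinant formula of \cite{FW02} and derive difference
equations. Section~4 passes to the hard edge, and Section~5 records an extension.
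Nothing in Sections 3--5 is used in Section~2.

\section{The $\sigma$-form and the Hamiltonian system of \PV}

A prime always denotes $d/dt$. Polynomials are polynomials in $x$, whose
coefficients may depend on $t$.

\subsection{Three linear functionals}

Put
\[
  w(x)=\omega(x)\,x^a|x-1|^\mu e^{-tx},\qquad [f]=\int_0^\infty f(x)w(x)\,dx,
  \qquad \tau=\det\big([x^{j+k}]\big)_{j,k=0}^{N-1}.
\]
The substitution $\lambda_l=tx_l$ and Heine's formula for a Hankel determinant give
\begin{equation}\label{tau}
  \tilde E_N=\frac{N!}{I_N(a)}\,t^{N(N+a+\mu)}\tau,\qquad
  \sigma=N(N+a)+t\tau'/\tau .
\end{equation}
The function $\tau$ is analytic for $\Re t>0$. Up to sign it is the Wronskian of
$[1],[x],\dots,[x^{N-1}]$, and these are linearly independent because the Laplace
transform is injective. So $\tau\not\equiv0$, and it suffices to work near a point
where $\tau\ne0$.

Let $z$ stand for $0$ or $1$, and write $\alpha_0=a$, $\alpha_1=\mu$.

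\begin{lemma}\label{rules}
There are linear functionals $[\,\cdot\,]_0$ and $[\,\cdot\,]_1$ on polynomials
such that
\begin{gather}
  [(x-z)f]_z=\alpha_z[f],\label{R1}\\
  [f]_0+[f]_1=[tf-\partial_xf],\label{R2}\\
  [f]'=[f'-xf],\qquad [f]_z'=[f'-xf]_z.\label{R3}
\end{gather}
\end{lemma}

\begin{proof}
For $\Re a,\Re\mu>0$ take $[f]_z=\alpha_z\int_0^\infty f(x)w(x)(x-z)^{-1}dx$. Then
\eqref{R1} and \eqref{R3} are clear, and \eqref{R2} says that
$\int_0^\infty\partial_x(fw)\,dx=0$. Applying \eqref{R2} to $xf$ and using
\eqref{R1} gives
\begin{equation}\label{R4}
  [f]_1=[\,txf-\partial_x(xf)-(a+\mu)f\,].
\end{equation}
Formulas \eqref{R4} and \eqref{R2} continue both functionals analytically to
$\Re a,\Re\mu>-1$, and the identities persist.
\end{proof}

\subsection{Two polynomials}

Since $\tau\neq0$, the form $[fg]$ is nondegenerate on polynomials of degree less
than $N$. Hence there are unique polynomials
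\[
  p=x^N+cx^{N-1}+\cdots,\qquad q=\gamma x^{N-1}+\cdots
\]
such that, whenever $\deg f<N$,
\begin{equation}\label{orth}
  [pf]=0,\qquad [qf]=\text{the coefficient of $x^{N-1}$ in $f$}.
\end{equation}
With $h=[p^2]$ we have $[pq]=0$, $[q^2]=\gamma$ and $[xpq]=h\gamma$.

\begin{lemma}\label{flow}
We have $\tau'/\tau=c$, $\;p'=hq$ and $q'=xq-\gamma p$. In particular
$c'=h\gamma$, and so
\begin{equation}\label{s1}
  \sigma'=c+th\gamma,\qquad t^2h\gamma=t\sigma'-\sigma+N(N+a).
\end{equation}
\end{lemma}

\begin{proof}
When $\tau$ is differentiated column by column, only the last column contributes,
and Cramer's rule for $c$ gives $\tau'=c\tau$. Differentiating \eqref{orth} with
$f$ fixed gives
\[
  [p'f]=[xpf]=[hqf],\qquad [q'f]=[xqf]=[(xq-\gamma p)f].
\]
Now use nondegeneracy, noting that $p'$, $hq$, $q'$ and $xq-\gamma p$ all have
degree less than $N$. Finally, \eqref{s1} follows from $\sigma=N(N+a)+tc$.
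\end{proof}

\subsection{The Jimbo--Miwa--Okamoto $\sigma$-form}

Define
\[
  X_z=[p^2]_z,\qquad Y_z=[q^2]_z,\qquad r_z=[pq]_z .
\]

\begin{prop}\label{key}
We have
\begin{gather}
  X_0+X_1=th,\qquad Y_0+Y_1=t\gamma,\qquad r_0+r_1=-N,\label{sums}\\
  X_zY_z=r_z(r_z-\alpha_z),\label{prods}\\
  \sigma'=r_1,\qquad t\sigma''=X_0Y_1-X_1Y_0.\label{ders}
\end{gather}
\end{prop}

\begin{proof}
For \eqref{sums}, take $f=p^2,\,q^2,\,pq$ in \eqref{R2}. By \eqref{orth}, the only
term containing $\partial_x$ which survives is $[q\,\partial_xp]=N$.

For \eqref{prods}, note that \eqref{R1} gives
\[
  [fg]_z=f(z)[g]_z+\alpha_z\Big[g\,\frac{f-f(z)}{x-z}\Big].
\]
Let $f,g\in\{p,q\}$. By \eqref{orth} the last bracket equals $1$ if
$(f,g)=(p,q)$, and $0$ otherwise. Thus
\begin{equation}\label{rank}
  X_z=p(z)[p]_z,\qquad Y_z=q(z)[q]_z,\qquad r_z=q(z)[p]_z,\qquad
  r_z-\alpha_z=p(z)[q]_z ,
\end{equation}
and \eqref{prods} follows.

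For \eqref{ders}, take $f=pq$ in \eqref{R4}. Since
$x\partial_xp-Np=-cx^{N-1}+\cdots$, we get
\[
  r_1=th\gamma-[q\,x\partial_xp]=th\gamma+c=\sigma'.
\]
Then \eqref{R3} and Lemma~\ref{flow} give
$\sigma''=[p'q+pq'-xpq]_1=hY_1-\gamma X_1$. Multiply by $t$ and substitute for
$th$ and $t\gamma$ from \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
As $r_1=\sigma'$ and $r_0=-\sigma'-N$, the products \eqref{prods} are
\begin{equation}\label{AB}
  X_1Y_1=\sigma'(\sigma'-\mu),\qquad X_0Y_0=(\sigma'+N)(\sigma'+N+a).
\end{equation}
By \eqref{sums} and \eqref{s1},
\[
  X_0Y_1+X_1Y_0=t^2h\gamma-X_0Y_0-X_1Y_1
  =-\big(\sigma-t\sigma'+2(\sigma')^2+(2N+a-\mu)\sigma'\big).
\]
In view of \eqref{ders}, equation \eqref{sigma} is therefore the identity
\[
  (X_0Y_1-X_1Y_0)^2=(X_0Y_1+X_1Y_0)^2-4\,X_0Y_0\,X_1Y_1.\qedhere
\]
\end{proof}

\subsection{The Hamiltonian}\label{s:ham}

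For $Q\ne0$ use $r=-QP$ as a coordinate in place of $P$, and put
$A_0=(r+N)(r+N+a)$ and $A_1=r(r-\mu)$. Then \eqref{K} reads
$tK=(Q-1)(A_0-A_1/Q)+tr$. Hamilton's equations become $Q'=-Q\,\partial_rK$ and
$r'=Q\,\partial_QK$, that is,
\begin{equation}\label{Ham}
  t\frac{Q'}Q=\frac{Q-1}Q(2r-\mu)-t+(1-Q)(2r+2N+a),\qquad
  tr'=QA_0-\frac{A_1}Q .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
By \eqref{R3}, Lemma~\ref{flow} and \eqref{R1},
\begin{equation}\label{Xd}
  X_z'=[2hpq-xp^2]_z=h(2r_z-\alpha_z)-zX_z .
\end{equation}
Suppose first that $X_0X_1\not\equiv0$, and take
\[
  Q=-X_1/X_0,\qquad r=\sigma'.
\]
By \eqref{sums} and \eqref{AB} we have $th/X_0=1-Q$, $\;th/X_1=(Q-1)/Q$ and
$A_z=X_zY_z$. The first equation in \eqref{Ham} is now \eqref{Xd}, and the second
is \eqref{ders}. Moreover
\[
  tK=-\frac{th}{X_0}(X_0Y_0+X_0Y_1)+t\sigma'=-t^2h\gamma+t\sigma'=tc ,
\]
so $K=\tau'/\tau$, as required.

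Suppose instead that some $X_z\equiv0$. We have $h\not\equiv0$, since $h\tau$ is
the Hankel determinant of size $N+1$. So \eqref{Xd} and \eqref{prods} force
$\alpha_z=r_z=0$. If $z=1$, then $\mu=0$ and $\sigma'=0$, whence $\sigma=0$ by
\eqref{sigma}. In this case take $Q=0$ and any solution $P$ of the remaining
Riccati equation; this gives $tK=-N(N+a)=t\tau'/\tau$. If $z=0$, then $a=0$ and
$\sigma'=-N$, so $\tilde E_N$ decays exponentially. But
$t^{-N\mu}\tilde E_N\to\omega_-^N$ as $t\to\infty$, so $\omega_-=0$, which is the
excluded case.
\end{proof}

In the excluded case $\sigma=-N(t+\mu)$. A solution with $K=\tau'/\tau$ would have
$r=(tK)'=-N$. Then $A_0=0$ and $A_1=N(N+\mu)\neq0$, contrary to the second
equation in \eqref{Ham}. So the exception cannot be removed.

\section{Application to the finite LUE}

\subsection{Boundary conditions}

Rearranging its right side, we can write \eqref{sigma} as
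\begin{equation}\label{sigma2}
  (t\sigma'')^2=\big(\sigma-t\sigma'+(2N+a+\mu)\sigma'\big)^2
  -4\sigma'(\sigma'-\mu)\big(t\sigma'-\sigma+N(N+a)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iii)}]
If $\omega_+=0$ then $\tau$ is entire, and $\tau(0)\neq0$ because Selberg's
integral is a quotient of gamma functions. So $\sigma(0)=N(N+a)$. At $t=0$,
equation \eqref{sigma2} reduces to $\sigma(0)+(2N+a+\mu)\sigma'(0)=0$. This
proves \eqref{bU}.

If $(\omega_-,\omega_+)=(0,1)$, the shift $\lambda_l\mapsto\lambda_l+t$ gives
\begin{equation}\label{shift}
  \tilde E_N(t)=\frac{I_N(\mu)}{I_N(a)}\,e^{-Nt}t^{Na}F(1/t),\qquad
  F(u)=\Big\langle\prod_{l=1}^N(1+u\lambda_l)^a\Big\rangle_\mu .
\end{equation}
The function $F$ is smooth on $[0,\infty)$, with $F(0)=1$ and
$F'(0)=a\langle\sum_l\lambda_l\rangle_\mu=aN(N+\mu)$. The last average is found by
rescaling the variables in $I_N(\mu)$. This proves \eqref{bV}.

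If $\mu=0$ and $(\omega_-,\omega_+)=(1-\xi,1)$, then $\tilde E_N(t)\to1$ as
$t\to0$. Differentiating the multiple integral fixes one eigenvalue at $t$, so
\[
  \tilde E_N'(t)=-\xi N\,\frac{I_{N-1}(a+2)}{I_N(a)}\,t^a(1+o(1)).
\]
The product formula for $I_N$ turns this into \eqref{bW}.
\end{proof}

\subsection{Okamoto's determinant}

In \cite{FW02} the average is also expressed as the determinant which solves
Okamoto's Toda chain. The confluent hypergeometric function that starts the chain
is, in our notation, a multiple of $[x^{N-1}]$. We did not need this formula, but
it is easily recovered.

\begin{prop}
With $\delta=t\,d/dt$ and a constant $C\neq0$,
\[
  \det\Big(\delta^{j+k}\big(t^{1/2}e^t[x^{N-1}]\big)\Big)_{j,k=0}^{N-1}
  =C\,t^{N^2/2}e^{Nt}\tau .
\]
\end{prop}

\begin{proof}
Let $\Phi=e^t[x^{N-1}]$. Row operations with constant coefficients replace the
entries by $\delta^k(t^{j+1/2}\Phi^{(j)})$. The substitution $y=t(1-x)$ gives
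\[
  t^{j+1/2}\Phi^{(j)}=gG_j,\qquad g=t^{1/2-N-a-\mu},\qquad
  G_j=\int_{-\infty}^t(t-y)^{N-1+a}y^j\,\omega(1-y)|y|^\mu e^y\,dy .
\]
By the usual rules for Wronskians, the determinant equals
$g^Nt^{N(N-1)/2}\det(G_j^{(k)})$. For $k<N$, differentiating and substituting back
shows that $G_j^{(k)}=C_k\,t^{N+a+\mu+j-k}e^t[x^{N-1-k}(1-x)^j]$ with $C_k\ne0$.
Since $\det([x^{N-1-k}(1-x)^j])=\pm\tau$, the result follows.
\end{proof}

\subsection{Difference equations}

Third order difference equations in $a$ and in $\mu$ are derived in \cite{FW02},
where it is suggested that the order might be lowered. Formula \eqref{rank} leads
directly to equations of second order. They are analogues of the discrete
$\sigma$-forms in the variable $N$ found in \cite{BC09,BCE10,MC20}.

Fix $z$, assume $\Re\alpha_z>0$, and let $\tau_\pm$ and $\sigma_\pm$ belong to the
weights $(x-z)^{\pm1}w$. This shifts $a$ or $\mu$ by $\pm1$. A shift of $\mu$ also
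changes the sign of $\omega_-$, which amounts to keeping the branch of
$(\lambda-t)^\mu$ fixed.

\begin{prop}
Put $S=\sigma_+-\sigma_-$ and $T=t\sigma'-\sigma+N(N+a)$. For shifts of $a$,
\[
  (t+a+\mu+S)\sigma'=\sigma-(N+a)S,\qquad
  (\sigma'+N+a)(\sigma_+-\sigma-N)(\sigma-\sigma_--N)=(\sigma'+N)T .
\]
For shifts of $\mu$,
\[
  (t-2N-a-\mu-S)\sigma'=\sigma-\mu S,\qquad
  (\sigma'-\mu)(\sigma_+-\sigma)(\sigma-\sigma_-)=\sigma'T .
\]
In each pair the first equation is linear in $\sigma'$, and eliminating $\sigma'$
leaves a second order difference equation.
\end{prop}

\begin{proof}
Compute the determinant $\tau_-$ with its rows indexed by the basis
$1,(x-z),(x-z)x,\dots,(x-z)x^{N-2}$. Cramer's rule for $q$ then gives
$[q]_z=(-1)^{N-1}\alpha_z\tau_-/\tau$. Heine's formula gives
$p(z)=(-1)^N\tau_+/\tau$. By Lemma~\ref{flow} and \eqref{R3} we have
$p'(z)=hq(z)$ and $[q]_z'=-\gamma[p]_z$, so
\[
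  d_+:=t\Big(\log\frac{\tau_+}\tau\Big)'=\frac{th\,q(z)}{p(z)},\qquad
  d_-:=t\Big(\log\frac\tau{\tau_-}\Big)'=\frac{t\gamma\,[p]_z}{[q]_z}.
\]
Multiply by $r_z-\alpha_z=p(z)[q]_z$. Using \eqref{rank}, \eqref{sums} and
$T=t^2h\gamma$, we find
\begin{gather*}
  (r_z-\alpha_z)(d_++d_-)=thY_z+t\gamma X_z=T+X_zY_z-X_{1-z}Y_{1-z},\\
  (r_z-\alpha_z)\,d_+d_-=Tr_z .
\end{gather*}
By \eqref{tau}, $d_\pm=\pm(\sigma_\pm-\sigma)-N$ for $z=0$, and
$d_\pm=\pm(\sigma_\pm-\sigma)$ for $z=1$. It remains to substitute \eqref{AB}.
\end{proof}

\section{Hard edge scaling and \PIII}

In this section $(\omega_-,\omega_+)=(0,1)$, the exponents $a,\mu>-1$ are real,
and $b=a+\mu>-1$. By \eqref{shift},
\begin{equation}\label{hard}
  \mathcal E_N(s):=\frac{I_N(a)}{I_N(b)}\tilde E_N\Big(\frac s{4N}\Big)
  =e^{-s/4}\Big\langle\prod_{l=1}^N\Big(1+\frac s{x_l}\Big)^a\Big\rangle_b,
  \qquad x_l=4N\lambda_l .
\end{equation}
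For non-integer $a$ the limit $N\to\infty$ is taken formally in \cite{FW02}. To
justify it we use the standard Bessel limit of the LUE: the points $x_l$ form a
determinantal process with a positive semidefinite kernel $\mathcal K_N$, and
$(xy)^{-b/2}\mathcal K_N(x,y)$ converges uniformly on compact subsets of
$[0,\infty)^2$. See \cite{Fo93}; the uniformity comes from
\cite[Theorem~8.1.3]{Sz75}.

\begin{prop}
The functions $\mathcal E_N$ converge locally uniformly in $\Re s>0$, and their
limit $\mathcal E$ satisfies $\mathcal E(0^+)=1$. With primes now denoting $d/ds$,
the function $v=s\mathcal E'/\mathcal E$ satisfies
\begin{equation}\label{PIII}
  (sv'')^2=(bv'+\mu/4)^2+v'(1+4v')(v-sv').
\end{equation}
\end{prop}

This is the $\sigma$-form of \PIII, written for $\sigma_{III}=-v-\mu b/2$ with
parameters $(a+\mu,a-\mu)$, as in \cite{FW02}. For $\mu=0$ it is due to Tracy and
Widom \cite{TW94b}.

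\begin{proof}
We first bound the tail of the density. Let $R\ge1$ and $G=\sum_l(x_l+R)^{-1}$.
Multiply the joint density of the $x_l$ by $x_j/(x_j+R)$, differentiate in $x_j$,
sum over $j$ and integrate. This gives the loop equation
\[
  4R\langle G^2\rangle_b+(4b+R/N)\langle G\rangle_b=1 .
\]
Hence $4R\langle G\rangle_b^2-4\langle G\rangle_b\le1$, and so
\begin{equation}\label{tail}
  \int_R^\infty\mathcal K_N(x,x)\frac{dx}x\le2\langle G\rangle_b\le4R^{-1/2}.
\end{equation}

With $f_s(x)=(1+s/x)^a-1$, the average in \eqref{hard} equals
\[
  \sum_{n\ge0}\frac1{n!}\int_{(0,\infty)^n}
  \det\big(\mathcal K_N(x_j,x_k)\big)_{j,k=1}^n\prod_{j=1}^nf_s(x_j)\,dx_j .
\]
Let $s$ be bounded, with $\Re s>0$. For $x\ge1$ we have $f_s(x)=O(1/x)$. For
$x\le1$ we have $f_s(x)\mathcal K_N(x,x)=O(x^{\min(b,\mu)})$. Together with
\eqref{tail}, this shows that $\int|f_s(x)|\mathcal K_N(x,x)\,dx$ is bounded by a
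constant $M$, and that the part of this integral outside $[1/R,R]$ tends to $0$ as
$R\to\infty$, uniformly in $N$ and $s$. By Hadamard's inequality the $n$th term of
the series is at most $M^n/n!$, and it converges uniformly in $s$. So
$\mathcal E_N$ converges uniformly on bounded subsets of $\Re s>0$. As
$\mathcal E_N(0^+)=1$, we get $\mathcal E(0^+)=1$.

It follows that $v_N=s\mathcal E_N'/\mathcal E_N$ converges to $v$, with all its
derivatives, away from the zeros of $\mathcal E$. Substitute $t=s/4N$ and
$\sigma=v_N-N\mu$ in \eqref{sigma2}. The terms in $N^4$ and $N^3$ cancel, leaving
\[
  16N^2(sv_N'')^2=N^2\big((4bv_N'+\mu)^2+16v_N'(1+4v_N')(v_N-sv_N')\big)+O(N).
\]
Divide by $16N^2$ and let $N\to\infty$.
\end{proof}

\section{Concluding remarks}

The proof of \eqref{sigma} used the weight only through Lemma~\ref{rules} and the
condition $\tau\not\equiv0$. It therefore extends to all complex $a$ and $\mu$.
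Let $\phi$ be any solution of the confluent hypergeometric equation
\[
  t\phi''+(t+a+\mu+2)\phi'+(a+1)\phi=0,
\]
and put $\phi_1=-t\phi'-(a+\mu+1)\phi$ and $\phi_0=t\phi-\phi_1$. Define
$[f]=f(-d/dt)\phi$ and $[f]_z=f(-d/dt)\phi_z$. Then \eqref{R3} is automatic,
\eqref{R2} is Leibniz's rule, and \eqref{R1} is the equation for $\phi$. Hence
$\sigma=N(N+a)+t\tau'/\tau$ satisfies \eqref{sigma} whenever
$\tau=\det(\phi^{(j+k)})_{j,k=0}^{N-1}$ is not identically zero. Taking
$\phi=\int x^a(1-x)^\mu e^{-tx}dx$ over $[0,1]$ gives the Jacobi ensemble average
of \cite{FW02}. Taking the same integral round the unit circle, from $1$ to $1$,
gives the circular ensemble average without any appeal to Carlson's theorem.

We have not treated the soft edge limit, the large $s$ expansion of $v$, or the
particular third order form of the difference equations in \cite{FW02}. None of
these enters Theorem~\ref{main}.

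\end{document}
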